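\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\clT}{\overline{\Theta}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\SL}{SL}

\title{The Cantor-Bendixson Rank of Stability Conditions on Quivers with Potential}
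\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the phases of stable objects for an arbitrary Bridgeland stability condition on the $3$-Calabi-Yau category of an arbitrary Jacobi-finite quiver with potential. We prove that the closure of the set of phases is a countable union of arcs and points, and that its boundary has finite Cantor-Bendixson rank, with an explicit bound. In particular, the phases are either dense in an arc or have countable closure of finite rank. This carries a theorem of Aulicino on meromorphic quadratic differentials over to quivers that have no underlying surface. We also show that the slope of every boundary direction is at most quadratic over the field generated by the central charges. The main tool is an integer, the ``length'' of a pair of silting objects, which is read off from a polytope and replaces the topological complexity of a subsurface.
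\end{abstract}

\tableofcontents

\section{Introduction}

A quiver with potential $(Q,W)$ determines a $3$-Calabi-Yau triangulated category $\cD(Q,W)$. A stability condition on this category determines a set $\Theta$ of phases of stable objects, known in physics as the BPS rays \cite{ACCERV}. When $(Q,W)$ comes from a triangulated surface, Bridgeland and Smith \cite{BS} describe a component of the space of stability conditions by meromorphic quadratic differentials. Stable objects then correspond to saddle connections and cylinders, and phases to their directions. In response to a question of Smith, Aulicino proved the following.

\begin{theorem}[\cite{Aul}]
\label{AulThm}
If a meromorphic quadratic differential on a compact Riemann surface has a pole of order two or more, then the directions of its saddle connections form a closed countable set of finite Cantor-Bendixson rank.
\end{theorem}

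Tahar \cite{Tah} later bounded the rank in terms of the genus for Abelian differentials, and a related counting problem is treated in \cite{AMPS}. These arguments take place on a flat surface. Aulicino attaches an invariant subsurface to each limit direction and shows that the dimension of its relative homology grows each time a derived set is taken.

Most quivers do not come from surfaces, and their phases behave differently. The basic result is due to Dimitrov, Haiden, Katzarkov, and Kontsevich.

\begin{theorem}[\cite{DHKK}]
\label{DHKKThm}
Let $Q$ be a connected acyclic quiver, and consider stability conditions on $D^b(\md \bC Q)$. If $Q$ is Dynkin, the set of stable phases in the circle is finite. If $Q$ is Euclidean, it is finite or has exactly two limit points. In all other cases, it is dense in an arc for some stability conditions.
\end{theorem}

Dense arcs also occur for pure $SU(3)$ gauge theory \cite{GLMMN}, and limit points of phases for acyclic quivers are studied further in \cite{Eng}. These results leave open what the closure $\clT$ can look like in general. For example, they do not say whether it can contain a Cantor set without containing an arc. We answer this for every quiver with potential that is \emph{Jacobi-finite}, meaning that its Jacobian algebra is finite dimensional.

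\begin{theorem}
\label{MainThm}
Let $(Q,W)$ be Jacobi-finite, and let $\sigma$ be any stability condition on $\cD(Q,W)$. Then the boundary of $\clT$ is countable and has finite Cantor-Bendixson rank. In particular, $\clT$ is a countable union of closed arcs and points.
\end{theorem}

\begin{corollary}
\label{Dichotomy}
In this setting, either $\Theta$ is dense in an arc, or $\clT$ is countable and has finite Cantor-Bendixson rank.
\end{corollary}

Neither $\sigma$ nor $W$ is assumed to be generic, $Q$ may have loops and $2$-cycles, and $\sigma$ may lie in any component of the space of stability conditions. The hypothesis holds for all acyclic quivers, and for non-degenerate potentials on quivers with a maximal green sequence \cite{BDP}, which is the combinatorial form of a finite BPS chamber. An explicit bound is given in Theorem \ref{BoundThm}. When the heart of $\sigma$ is the category of modules over the Jacobian algebra, the rank is at most the dimension of that algebra. If in addition $Q$ is acyclic, it is at most the number of vertices.

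The closedness assertion of Theorem \ref{AulThm} cannot extend to this setting, because a countable set that is dense in an arc is not closed. The limit directions nevertheless obey an arithmetic restriction.

\begin{theorem}
\label{AlgThm}
In the setting of Theorem \ref{MainThm}, suppose that the central charge takes values in $K+iK$ for a subfield $K\subset\bR$. If $x$ is a boundary point of $\clT$, then the slope $\tan \pi x$ is infinite or has degree at most two over $K$. If $\{x\}$ is a connected component of $\clT$, then the slope lies in $K\cup\{\infty\}$.
\end{theorem}

To prove these results, we attach an integer $\ell(s,t)$ to two nearby directions $s<t$ outside $\clT$. The two directions determine a finite dimensional bimodule. Its quotients as a right module span one polytope, and its quotients as a left module span another. We show that the two polytopes have the same weighted graph, and that all monotone paths from the bottom to the top of this graph have the same total weight (Theorem \ref{LengthThm}). This weight is $\ell(s,t)$. One polytope shows that $\ell$ is monotone in $t$, and the other that it is monotone in $s$. As long as $\ell$ stays constant, so does a certain quadratic form, and this form has only two zeros.

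Several ingredients come from earlier work. The plan of finding an integer that increases under accumulation is that of \cite{Aul}. The polytopes are the Harder-Narasimhan polytopes of \cite{BKT}; see also \cite{Fei}. Lemma \ref{FactorLem} is a module theoretic form of the rule for the maximal bending of a broken line in a scattering diagram \cite{GHKK, Bri17}. Proposition \ref{ExchangeProp} is in the spirit of the tropical dualities of \cite{NZ}, although our two objects need not be related by finitely many mutations. The use of the universal cover of $\SL_2(\bR)$ in Section \ref{NonIsoSect} follows \cite{PRV}.

\section{Definitions and Preliminaries}

We work over $\bC$. Modules are finite dimensional, and $D$ denotes the linear dual. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$, and $[x]_+=\max(x,0)$.

\

\noindent\textbf{The Category:} Fix a Jacobi-finite quiver with potential $(Q,W)$ with $n\geq 1$ vertices. Let $\Gamma$ be its complete Ginzburg dg algebra, so that $H^0\Gamma$ is the Jacobian algebra. Let $\cD=\cD(Q,W)$ be the derived category of dg modules with finite dimensional total cohomology. The perfect derived category $\per\Gamma$ is Hom-finite and contains $\cD$, and $\cD$ is $3$-Calabi-Yau \cite{Ami}, \cite[Appendix]{KY}.

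Put $\Lambda=K_0(\cD)\cong\bZ^n$. The Euler pairing identifies $K_0(\per\Gamma)$ with the dual lattice $\Lambda^\vee$. The Euler form $\chi$ on $\Lambda$ is skew-symmetric. For objects $M,N$ of the heart of any bounded t-structure, duality gives
\begin{equation}
\label{CY}
\chi(M,N)=\psi(M,N)-\psi(N,M),\qquad\text{where } \psi=\hom-\ext .
\end{equation}

\noindent\textbf{Silting Objects:} An object $T\in\per\Gamma$ is \emph{silting} if it generates $\per\Gamma$ as a thick subcategory and $\Hom(T,T[i])=0$ for $i>0$. We always take $T=T_1\oplus\cdots\oplus T_n$ with distinct indecomposable summands. Put
$$\cH_T=\{N\in\cD \mid \Hom(T,N[i])=0 \text{ for all } i\neq0\}.$$
We use the following facts; see \cite[\S\S4--6]{AMY} and \cite{Fus}. The correspondence in (S2) goes back to Keller and Nicol\'as.
\begin{itemize}
\item[(S1)] $\cH_T$ is the heart of a bounded t-structure on $\cD$, and $\Hom(T,-)$ is an equivalence $\cH_T\to\md\End(T)$. The classes $[T_j]$ form the basis of $\Lambda^\vee$ dual to the classes of the simple objects of $\cH_T$.
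\item[(S2)] Every finite length heart of a bounded t-structure on $\cD$ equals $\cH_T$ for a unique $T$.
\item[(S3)] For $V\in\per\Gamma$, we have $\Hom(T,V[i])=0$ for all $i>0$ if and only if $\Hom(V,N[i])=0$ for all $N\in\cH_T$ and $i<0$.
\end{itemize}

\begin{definition}
A \emph{silting pair} $(U,T)$ consists of two silting objects such that $\Hom(U,T[i])=0=\Hom(T,U[i+1])$ for all $i>0$.
\end{definition}

For a silting pair, the summands fit into triangles \cite[\S2]{AI}
\begin{equation}
\label{Triangles}
U^1\to U^0\to T_j\to U^1[1],\qquad U_i\to T^0\to T^1\to U_i[1],
\end{equation}
where $U^0,U^1\in\add U$ depend on $j$, and $T^0,T^1\in\add T$ depend on $i$.

\

\noindent\textbf{Weights and Polytopes:} Let $R$ be a finite dimensional algebra. A \emph{weight} is a homomorphism $\theta$ from $K_0(\md R)$ to $\bR$, or to $\bR^2$ with the lexicographic order. A module $N$ is \emph{$\theta$-semistable} if $\theta(N)=0$ and $\theta\geq0$ on all quotients of $N$. These modules form a subcategory $\cW_\theta$ closed under kernels, cokernels, and extensions.

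We recall some facts from \cite[\S3]{BKT}. Every module $M$ has a unique filtration $M_>\subset M_\geq\subset M$ such that $\theta>0$ on the non-zero quotients of $M_>$, the factor $M_==M_\geq/M_>$ lies in $\cW_\theta$, and $\theta<0$ on the non-zero submodules of $M_<=M/M_\geq$. This filtration is functorial. For $N\in\cW_\theta$,
$$\Hom(M_>,N)=\Hom(N,M_<)=\Hom(M_>,M_<)=0.$$
On the subquotients of a fixed module, a lexicographic weight $(\theta,\zeta)$ behaves like $\theta+\varepsilon\zeta$ for small $\varepsilon>0$, so these facts hold for both kinds of weight.

Let $\Delta(M)$ be the convex hull of the classes of the quotients of $M$. The quotients that minimize $\theta$ are the $M/V$ with $M_>\subset V\subset M_\geq$ and $V/M_>\in\cW_\theta$. Their classes span a face, which we say is \emph{selected} by $\theta$. Taking $\theta$ generic in a normal cone shows the following.
\begin{itemize}
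\item Each vertex is the class of exactly one quotient, whose kernel is preserved by $\End(M)$. We identify the vertex with this quotient.
\item Each edge joins $M_<$ to $M/M_>$ for a weight whose kernel has rank one. We orient the edge from the smaller quotient to the larger.
\end{itemize}
An edge path is \emph{monotone} if it follows the orientations. Dimension is a linear function with a unique minimum at $0$, so every vertex is the end of a monotone path from $0$.

A map $p:F_1\to F_0$ of projective modules with cokernel $M$ is a \emph{rigid presentation} if every map $F_1\to M$ factors through $p$. Since $F_1$ is projective, the same then holds for maps from $F_1$ to any quotient of $M$. The \emph{index} of $p$ is the weight $\hom(F_0,-)-\hom(F_1,-)$.

Asai \cite[Thm.~1.4]{Asa} proved that the complement of the closure of the set of real weights with $\cW_\theta\neq0$ is the union of the open cones spanned by the summands of two-term silting complexes. We need the following consequence.

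\begin{theorem}[\cite{Asa}]
\label{AsaiThm}
Let $\gamma$ be a rational weight such that $\cW_\eta=0$ for all real weights $\eta$ near $\gamma$. Then a positive multiple of $\gamma$ is the index of a rigid presentation.
\end{theorem}

\noindent\textbf{Phases:} A stability condition $\sigma=(Z,\cP)$ on $\cD$ is as in \cite{Bri07}. As usual, we require the support property: $\|[N]\|\leq C|Z(N)|$ for all semistable $N$. Put
$$\Theta=\{\phi\in\bR\mid\cP(\phi)\neq0\},\qquad \theta_\phi=\operatorname{Im}(e^{-i\pi\phi}Z)\in\Lambda^\vee\otimes\bR .$$
Then $\Theta$ is also the set of phases of stable objects. It is invariant under translation by $\bZ$. We call a point of $\bR\setminus\clT$ a \emph{gap}.

If $s$ is a gap, the support property bounds $\theta_s$ below by a positive constant on the non-zero objects of the heart $\cP(s,s+1)$. Hence this heart has finite length. By (S2), it equals $\cH_{T(s)}$ for a silting object $T(s)$, and $T(s+1)=T(s)[1]$.

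\

\noindent\textbf{Cantor-Bendixson Rank:} For a closed set $S\subset\bR$, let $S^*$ be its set of accumulation points, and let $S^{*j}$ be the result of applying this operation $j$ times. As in \cite{Aul}, the \emph{rank} of $S$ is the least $j$ with $S^{*(j+1)}=S^{*j}$. If $S^{*j}=\emptyset$, then $S$ is countable and has rank at most $j$.

\section{The Polytopes of a Silting Pair}

\subsection{Semistable Factors of a Rigid Module}

The first lemma shows that the Calabi-Yau identity determines the semistable factors of a module with a rigid presentation.

\begin{lemma}
\label{FactorLem}
Let $R$ be a finite dimensional algebra, and let $[\,\cdot\,]$ be a homomorphism from $K_0(\md R)$ to a lattice $L$ carrying a skew form $\chi$ that satisfies \eqref{CY}. Let $M$ have a rigid presentation with index $g\in L^\vee$. Let $\theta$ be a weight such that all non-zero objects of $\cW_\theta$ have classes in $\bZ_{>0}a$, where $a\in L$ is primitive. Put
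$$g'=g-\chi(M_<,\cdot).$$
\begin{itemize}
\item[(a)] If $g'(a)\leq0$, then $M_==0$.
\item[(b)] If $g'(a)>0$, then $M_=$ is a projective generator of $\cW_\theta$, and
$$[M_=]=m\,g'(a)\,a.$$
Here $m=m(\cW_\theta)$ is an integer that does not depend on $M$, and it is positive if $\cW_\theta\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p:F_1\to F_0$ be the presentation, and let $V\subset F_0$ be the preimage of $M_\geq$. For a module $N$, let $c(N)$ be the dimension of the cokernel of $\Hom(V,N)\to\Hom(F_1,N)$. The exact sequences $0\to V\to F_0\to M_<\to0$ and $F_1\to V\to M_\geq\to0$ give
$$g(N)-\psi(M_<,N)=\hom(V,N)-\hom(F_1,N)=\hom(M_\geq,N)-c(N).$$
For $N\in\cW_\theta$, we have $\Hom(N,M_<)=\Hom(M_>,N)=0$. Hence \eqref{CY} yields
\begin{equation}
\label{Defect}
\hom(M_=,N)=g'(N)+c(N)+\ext(N,M_<).
\end{equation}
We will show that the last two terms vanish when $N$ is a quotient of $M_=$ in $\cW_\theta$.

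Let $f:F_1\to M_\geq$ be a map. By rigidity, $f=f'p$ for some $f':F_0\to M$. The composite of $f'$ with $M\to M_<$ kills the image of $p$, so it induces a map $M\to M_<$. This map vanishes on $M_\geq$, because $\Hom(M_\geq,M_<)=0$. Thus $f'(V)\subset M_\geq$, which proves that $c(M_\geq)=0$. As $F_1$ is projective, $c$ vanishes on all quotients of $M_\geq$.

Next, rigidity gives $\Ext^1(M,M_<)=0$. Since $\Hom(M_\geq,M_<)=0$, it follows that $\Ext^1(M_<,M_<)=0$ and $\psi(M,M_<)=\psi(M_<,M_<)$. The vanishing of $\Ext^1(M_<,M_<)$ also gives $\psi(M_<,M)=\psi(M_<,M_\geq)+\psi(M_<,M_<)$. By \eqref{CY},
$$\chi(M,M_<)=-\psi(M_<,M_\geq).$$
On the other hand, $\chi$ is bilinear and skew, so
$$\chi(M,M_<)=\chi(M_\geq,M_<)=\psi(M_\geq,M_<)-\psi(M_<,M_\geq).$$
Therefore $\psi(M_\geq,M_<)=0$, and so $\Ext^1(M_\geq,M_<)=0$. If $N$ is a quotient of $M_=$ in $\cW_\theta$, then the kernel of $M_\geq\to N$ has no non-zero map to $M_<$. Hence $\Ext^1(N,M_<)$ embeds in $\Ext^1(M_\geq,M_<)=0$.

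We conclude that $\hom(M_=,N)\geq g'(N)$ for all $N\in\cW_\theta$, with equality for quotients of $M_=$. Taking $N=M_=$ proves (a).

Suppose that $g'(a)>0$. Every simple object $S$ of $\cW_\theta$ then receives a non-zero map from $M_=$. So $S$ is a quotient of $M_=$, and $\hom(M_=,S)=g'(S)$. Left exactness gives $\hom(M_=,N)\leq g'(N)$ for all $N\in\cW_\theta$, and hence equality holds. Thus $\Hom(M_=,-)$ is exact on $\cW_\theta$, and $M_=$ is a projective generator. Let the simple objects of $\cW_\theta$ have classes $d_ia$ and projective covers $G_i$. Then $M_=\cong(\bigoplus G_i^{d_i})^{g'(a)}$, and we define $m$ by $[\bigoplus G_i^{d_i}]=ma$.
\end{proof}

\begin{remark}
The proof of (a) uses \eqref{CY} only for pairs of subquotients of $M$. The proof of (b) uses it only for pairs of modules that are subquotients of $M$ or lie in $\cW_\theta$. We need this in Section \ref{IsoSect}.
\end{remark}

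\subsection{Edges and Their Multiplicities}

Fix a silting pair $(U,T)$. Put $g_j=[T_j]$, $h_i=[U_i]$, $g=\sum g_j$, and
$$X=\Hom(U,T).$$
This is a right module over $\End(U)$ and a left module over $\End(T)$. By (S1), a right module has a class in $\Lambda$. We define the class of a left module to be the class of its dual, which is an object of $\cH_T$. Then \eqref{CY} holds for right modules with the form $\chi$, and for left modules with the form $-\chi$.

The triangles \eqref{Triangles} give a presentation of the right module $X_j=\Hom(U,T_j)$ with index $g_j$, and a presentation of the left module $X^i=\Hom(U_i,T)$ with index $h_i$. These presentations and their direct sums are rigid, because $\Hom(T,T[1])=\Hom(U,U[1])=0$.

\begin{definition}
Let $\Delta$ and $\Delta'$ be the polytopes of $X$ as a right module and as a left module, respectively.
\end{definition}

The vertices of both polytopes are quotient bimodules of $X$. For a quotient bimodule $Y$, let $E_Y$ be the bilinear form on $\Lambda^\vee$ such that $E_Y(g_j,h_i)$ is the dimension of the image of $\Hom(U_i,T_j)$ in $Y$. The image of $X_j$ in $Y$ has class $E_Y(g_j,\cdot)\in\Lambda$, and the image of $X^i$ has class $E_Y(\cdot,h_i)$. Define endomorphisms of $\Lambda^\vee$ by
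$$\Phi_Y(x)=x-\chi\bigl(E_Y(x,\cdot),\cdot\bigr),\qquad
\Phi'_Y(y)=y+\chi\bigl(E_Y(\cdot,y),\cdot\bigr).$$
For $a\in\Lambda$, let $\tau_a(x)=x-x(a)\chi(a,\cdot)$. This is an automorphism of $\Lambda^\vee$. Its transpose $\tau_a^{\top}$ preserves $\chi$ and fixes $a$.

\begin{lemma}
\label{EdgeLem}
Let $Y_0\to Y_1$ be an edge of $\Delta$ with primitive direction $a$, and put $a'=\Phi_{Y_0}^{\top}a$. Then there is an integer $m\geq1$ such that
\begin{equation}
\label{Jump}
E_{Y_1}(x,y)-E_{Y_0}(x,y)=m\,x(a')\,y(a),\qquad \Phi_{Y_1}=\tau_a^m\Phi_{Y_0}.
\end{equation}
It equals $m(\cW_\theta)$ for any weight $\theta$ that selects the edge and satisfies the hypothesis of Lemma \ref{FactorLem}. It is also the greatest common divisor of the entries of $E_{Y_1}-E_{Y_0}$. Finally, $\Phi'_Y=\Phi_Y^{-1}$ for every vertex $Y$ of $\Delta$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{FactorLem} to $X_j$ and such a weight $\theta$. The functional $g'$ of that lemma is $\Phi_{Y_0}(g_j)$, whose value at $a$ is $g_j(a')$. Apply the lemma also to $X$, for which $X_=\neq0$. With $m=m(\cW_\theta)\geq1$, we obtain
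$$[(X_j)_=]=m\,[g_j(a')]_+\,a,\qquad [X_=]=m\sum_j g_j(a')\,a.$$
Since $X_==\bigoplus(X_j)_=$, every $g_j(a')$ is non-negative. This proves the first formula in \eqref{Jump}, and the second follows from it.

Following a monotone path from $0$, we see that $\Phi_Y$ is a product of maps $\tau_a$ for every vertex $Y$. So $\Phi_Y^{\top}$ is an automorphism of $\Lambda$ that preserves $\chi$. In particular $a'$ is primitive, which identifies $m$ as the greatest common divisor. It also follows that $\Phi_{Y_0}(\chi(a',\cdot))=\chi(a,\cdot)$. If $\Phi'_{Y_0}=\Phi_{Y_0}^{-1}$, then
$$\Phi'_{Y_1}(y)=\Phi_{Y_0}^{-1}(y)+m\,y(a)\chi(a',\cdot)=\Phi_{Y_0}^{-1}\tau_a^{-m}(y)=\Phi_{Y_1}^{-1}(y).$$
The last assertion follows by induction along the path.
\end{proof}

We call $m$ the \emph{multiplicity} of the edge. The same argument applies to left modules. Along an edge $Y_0\to Y_1$ of $\Delta'$ with primitive direction $b$, the form $E$ increases by $m\,x(b)\,y((\Phi'_{Y_0})^{\top}b)$, and the multiplicity $m$ is again the greatest common divisor of the entries of this increment.

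\subsection{Exchanging the Two Sides}

\begin{proposition}
\label{ExchangeProp}
The vertices of $\Delta$ and of $\Delta'$ are the same quotients of $X$. The two polytopes have the same oriented edges, with the same multiplicities.
\end{proposition}

\begin{proof}
Suppose that $Y$ is a vertex of both polytopes, as is the case for $Y=0$. Let $C$ and $C'$ be the tangent cones of $\Delta$ and $\Delta'$ at $Y$.

Consider an edge of $\Delta$ between $Y$ and $Y_1$, in either orientation, and let $v\in C$ be the primitive vector along it pointing away from $Y$. By \eqref{Jump} and the identity $\tau_a^{\top}a=a$, the class of the left module $Y_1$ minus that of $Y$ is a positive multiple of $\Phi_Y^{\top}v$. Since $Y_1$ is a quotient of the left module $X$, we get $\Phi_Y^{\top}v\in C'$. Hence $\Phi_Y^{\top}C\subset C'$. By symmetry, $(\Phi'_Y)^{\top}C'\subset C$. The two maps are inverse to each other by Lemma \ref{EdgeLem}, so they match the extremal rays of $C$ with those of $C'$.

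Let $Y_1'$ be the other end of the edge of $\Delta'$ that leaves $Y$ in the direction $\Phi_Y^{\top}v$. The class of the left module $Y_1$ lies in $\Delta'$ and on the ray containing this edge. So it lies on the edge, and
$$|\dim Y_1-\dim Y|\leq|\dim Y_1'-\dim Y|.$$
The opposite inequality holds by symmetry. Hence the left modules $Y_1$ and $Y'_1$ have the same class. This class is a vertex of $\Delta'$, so $Y_1=Y_1'$.

Thus $Y$ has the same neighbors in both polytopes. Both graphs are connected, so they coincide. Orientations and multiplicities are determined by the forms $E_Y$.
\end{proof}

\section{Polygons}

We keep the silting pair $(U,T)$, and fix a two dimensional face $F$ of $\Delta$. Dimension is a linear function that is non-constant on every edge. So the boundary of $F$ consists of two monotone paths with common endpoints, which we call its \emph{sides}. We will show that the two sides have the same total multiplicity. Let $L\subset\Lambda$ be the rank two lattice of vectors parallel to $F$. The argument depends on the restriction of $\chi$ to $L$.

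\subsection{Non-Isotropic Faces}
\label{NonIsoSect}

\begin{lemma}
\label{NonIsoLem}
If $\chi|_L\neq0$, then the two sides of $F$ have the same total multiplicity.
\end{lemma}

\begin{proof}
Write $\chi|_L=\kappa\det$, where $\det$ is a unimodular skew form and $\kappa\geq1$. For primitive $a\in L$, consider the one parameter group
$$u_a(r)x=x-r\,x(a)\det(a,\cdot)$$
acting on $L^\vee\otimes\bR$. The map $\tau_a^m$ induces $u_a(\kappa m)$ on the quotient $L^\vee$ of $\Lambda^\vee$.

Let $B$ be the preimage of $\SL(L^\vee)$ in the universal cover of $\SL_2(\bR)$. The path $u_a(r)$, $0\leq r\leq1$, defines an element $\tilde u_a\in B$. These elements are all conjugate, because $\SL(L)$ acts transitively on primitive vectors. The group $B$ is the braid group on three strands, with standard generators $\tilde u_a,\tilde u_b$ for a basis $a,b$ of $L$ \cite[\S10]{Mil}. Hence there is a homomorphism $B\to\bZ$ that sends every $\tilde u_a$ to $1$.

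A side with successive directions $a_1,\ldots,a_k$ and multiplicities $m_1,\ldots,m_k$ determines the element $\tilde u_{a_k}^{\kappa m_k}\cdots\tilde u_{a_1}^{\kappa m_1}$. Its image in $\bZ$ is $\kappa\sum m_i$. So it suffices to show that both sides determine the same element of $B$. By \eqref{Jump}, the two corresponding paths in $\SL_2(\bR)$ have the same endpoints. We must show that they are homotopic.

For $z$ in the affine plane containing $F$, put $v(z)=(g-\chi(z,\cdot))|_L$. This is an affine isomorphism onto $L^\vee\otimes\bR$, so $v(z)=\kappa\det(z_*-z,\cdot)$ for some point $z_*$ of the plane. If $z$ is the class of a vertex $Y$, then $v(z)=\Phi_Y(g)|_L$. By \eqref{Jump}, an edge leaving $z$ with direction $a$ and multiplicity $m$ has $v(z)(a)>0$, and it consists of the points
$$z_r=z+r\,v(z)(a)\,a,\qquad 0\leq r\leq m.$$
Moreover $v(z_r)=u_a(\kappa r)v(z)$. Let $v_0\neq0$ be the value of $v$ at the initial vertex of $F$. We have shown that the map $A\mapsto Av_0$ carries our two paths in $\SL_2(\bR)$ to the images under $v$ of the two sides. This map is a homotopy equivalence from $\SL_2(\bR)$ to the punctured plane. It therefore suffices to prove that $z_*\notin F$.

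We have $\det(z_*-z,a)>0$ for every point $z$ on an edge with direction $a$. Thus $z_*$ is not on the boundary of $F$, and both sides turn about $z_*$ in the same sense. About an interior point, the two sides would turn in opposite senses. Hence $z_*\notin F$.
\end{proof}

\subsection{Isotropic Faces}
\label{IsoSect}

When $\chi|_L=0$, the maps $\tau_a$ act trivially on $L^\vee$, and the preceding argument gives nothing. Instead, we construct enough rigid modules to compare the sides one edge at a time.

\begin{lemma}
\label{IsoLem}
If $\chi|_L=0$, then the two sides of $F$ have edges in the same directions, with the same multiplicities.
\end{lemma}

\begin{proof}
Choose a real weight $\theta$ with kernel $L$ that selects $F$. Put $\cW=\cW_\theta$, $M=X_=$, and $g'=(g-\chi(X_<,\cdot))|_L$. Let $d$ denote the dimension of a module. Choose $\zeta\in\Lambda^\vee$ such that $\zeta$ and $d$ are independent on $L$.

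For primitive $b\in L$ with $d(b)>0$, put $\zeta_b=\zeta-\frac{\zeta(b)}{d(b)}d$. Let $\cW_b^\pm$ be the semistable category of the lexicographic weight $(\theta,\pm\zeta_b)$. It consists of the objects of $\cW$ that have class in $\bZ_{\geq0}b$ and are semistable in $\cW$ for the slope $\pm\zeta/d$. The Harder-Narasimhan filtrations of $M$ in $\cW$ for these two slopes trace out the two sides of $F$. Let $m_b^\pm$ be the multiplicity of the edge with direction $b$ on the corresponding side, or zero if there is no such edge.

Since $\chi|_L=0$, the functional in Lemma \ref{FactorLem} restricts to $g'$ on $L$ for all the weights $(\theta,\pm\zeta_b)$. So $m_b^\pm=0$ if $g'(b)\leq0$. If $g'(b)>0$, then $m_b^\pm=m(\cW_b^\pm)$, and the Harder-Narasimhan factor of $M$ with direction $b$ is a projective generator of $\cW_b^\pm$. Let $r$ be the length of $M$ in $\cW$. Adding up the lengths of these generators, we find:
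\begin{itemize}
\item[$(\dagger)$] Suppose that, for one of the two slopes, $g'$ is positive on all Harder-Narasimhan factors of $N\in\cW$. Then in $\cW$, the object $N$ has Loewy length at most $r$, and its composition factors occur in $M$.
\end{itemize}

\noindent\textit{An Auxiliary Algebra:} Let $\cW_0\subset\cW$ consist of the objects of Loewy length at most $2r$ whose composition factors occur in $M$. It is closed under sums, subobjects, and quotients in $\cW$. It is a length category with finitely many simple objects, finite dimensional $\Hom$ and $\Ext^1$, and bounded Loewy length. Hence it is equivalent to $\md R_0$ for a finite dimensional algebra $R_0$ \cite[\S8]{Gab}. Any extension of two of its objects of Loewy length at most $r$ lies in $\cW_0$. So for such pairs, \eqref{CY} holds in $\md R_0$, with classes taken in $L$ and with $\chi=0$.

\

\noindent\textit{Rigid Presentations over $R_0$:} Let $\Omega\subset L^\vee\otimes\bR$ be the open set of all $\gamma$ such that $g'-\gamma$ is positive on the simple objects of $\cW_0$. Fix a rational $\gamma\in\Omega$ that vanishes on no edge direction of $F$. Choose $\varepsilon>0$ such that for $|c|\leq\varepsilon$, the functional $\gamma+cd$ lies in $\Omega$ and vanishes on no edge direction.

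Suppose that a non-zero object of $\cW_0$ were semistable for such a weight $\gamma+cd$, and let $b$ be the direction of its class. Then $g'(b)>(\gamma+cd)(b)=0$. Also $\gamma+cd$ is a positive multiple of $\zeta_b$ or $-\zeta_b$ on $L$, so the object lies in $\cW_b^+$ or $\cW_b^-$. This makes $b$ an edge direction, which is a contradiction.

Taking Harder-Narasimhan filtrations for the slope $\gamma/d$, we deduce that every non-zero object of $\cW_0$ has a subobject on which $\gamma>\varepsilon d$ or a quotient on which $\gamma<-\varepsilon d$. Hence no weight of $R_0$ near $\gamma$ has a non-zero semistable module. By Theorem \ref{AsaiThm}, there is a rigid presentation over $R_0$ with index $\lambda\gamma$, for some $\lambda>0$. Let $M'$ be its cokernel.

Every non-zero quotient $N$ of $M'$ satisfies $\lambda\gamma(N)=\hom(M',N)>0$. Choose the sign for which $\gamma/d$ is a non-decreasing function of $\pm\zeta/d$. For this slope, $\gamma$ is positive on the last Harder-Narasimhan factor of $M'$, and therefore on all of them. The same is then true of $g'$. By $(\dagger)$, the Loewy length of $M'$ is at most $r$.

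\

\noindent\textit{Comparison of the Sides:} We apply Lemma \ref{FactorLem} to the $R_0$-module $M'$ and the weights $\pm\zeta_b$, using the remark that follows that lemma. If $\gamma(b)\leq0$, the factor of $M'$ with direction $b$ vanishes. If $\gamma(b)>0$ and $\cW_b^\pm\cap\cW_0\neq0$, then $g'(b)>0$. Whenever $g'(b)>0$, it follows from $(\dagger)$ that $\cW_b^\pm$ lies in $\cW_0$ and that its objects have Loewy length at most $r$, so the lemma applies. In every case, the factor has class $\lambda m_b^\pm[\gamma(b)]_+b$. Summing over $b$ gives
$$\sum_b m_b^+[\gamma(b)]_+\,b=\frac{[M']}{\lambda}=\sum_b m_b^-[\gamma(b)]_+\,b.$$
Both sums are finite, so by continuity they agree for all $\gamma\in\Omega$.

Let $b$ be an edge direction. The line $\gamma(b)=0$ meets $\Omega$, for instance at $g'-\frac{g'(b)}{d(b)}d$. As $\Omega$ is open, it contains a non-zero point of this line. Near that point, the term indexed by $b$ is the only one in either sum that can fail to be linear in $\gamma$. Therefore $m_b^+=m_b^-$.
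\end{proof}

\subsection{The Length of a Silting Pair}

\begin{theorem}
\label{LengthThm}
For every silting pair $(U,T)$, there is an integer $\ell(U,T)\geq0$ such that every monotone path from $0$ to $X$, in $\Delta$ or in $\Delta'$, has total multiplicity $\ell(U,T)$.
\end{theorem}

\begin{proof}
The multiplicities of the oriented edges define a cellular $1$-cochain on $\Delta$. It is a cocycle by Lemmas \ref{NonIsoLem} and \ref{IsoLem}. Since $\Delta$ is contractible, it is a coboundary, so its sum along a path depends only on the endpoints. Proposition \ref{ExchangeProp} gives the statement for $\Delta'$.
\end{proof}

\begin{definition}
We call $\ell(U,T)$ the \emph{length} of the pair. For a finite length heart $\cH=\cH_T$, we put $\ell(\cH)=\ell(T,T)$.
\end{definition}

\section{Examples}
\label{ExSect}

For the pair $(T,T)$, the bimodule $X$ is the algebra $A=\End(T)$. By Theorem \ref{LengthThm}, we may compute $\ell(\cH_T)$ from whichever filtration of $A$ is most convenient.

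\begin{proposition}
\label{ExProp}
Let $\cH=\cH_T$ and $A=\End(T)$.
\begin{itemize}
\item[(a)] We have $1\leq\ell(\cH)\leq\dim A$.
\item[(b)] Suppose that some stability function on $\cH$ has exactly $k$ stable objects, and that they have distinct phases and no self-extensions. Then $\ell(\cH)\leq k$.
\item[(c)] If $Q$ is acyclic and $\cH=\md\bC Q$, then $\ell(\cH)=n$.
\end{itemize}
\end{proposition}

\begin{proof}
Along an edge of multiplicity $m$, the dimension increases by a positive multiple of $m$. This proves (a).

In (b), each non-zero $\cP(\phi)$ equals $\add S$ for a stable object $S$. For a gap $s$ just below $\phi$, the object $S$ is simple in $\cP(s,s+1)$, so its class is primitive by (S1). Hence $m(\add S)=1$. The Harder-Narasimhan filtration of $A$ thus gives a monotone path with at most $k$ edges, all of multiplicity one.

In (c), choose distinct phases for the simple modules such that $S_i$ has smaller phase than $S_j$ whenever $\Ext^1(S_i,S_j)\neq0$. The stable modules are then the $n$ simple modules, and each of them occurs in the filtration of $A$.
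\end{proof}

The length can exceed $n$, and it need not equal the number of stable objects. Consider the oriented triangle with the cycle as its potential. The indecomposable projective module $F_i$ has top $S_i$ and radical $S_{i+1}$, where $i\in\bZ/3$. If the phases of $S_1,S_2,S_3$ are generic and increasing, there are four stable modules, and the factors of $A$ are sums of copies of $S_1,S_2,S_3,F_3$. If the phases are decreasing, there are five stable modules, and the factors of $A$ are $S_1,S_3,F_1,F_2$. Both paths give $\ell=4$.

\section{Bounds on the Cantor-Bendixson Rank}

Fix a stability condition $\sigma=(Z,\cP)$ on $\cD$. Let $s<t$ be gaps with $t\leq s+1$, and put $U=T(t-1)$ and $T=T(s)$. There are no non-zero maps from $T(s)$ to objects of $\cP(<s)$, nor from $U[1]=T(t)$ to objects of $\cP(<t)$. By (S3), it follows that $(U,T)$ is a silting pair. We write
$$\ell(s,t)=\ell(U,T),\qquad E_{s,t}=E_X,\quad\text{where } X=\Hom(U,T).$$
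Note that $\ell(s,s+1)=\ell(\cP(s,s+1))$.

Let $P_j\in\cH_U=\cP(t-1,t)$ be the object corresponding to the right module $X_j$. Let $I_i\in\cH_T=\cP(s,s+1)$ be the object corresponding to $DX^i$. Put $P=\bigoplus P_j$ and $I=\bigoplus I_i$. By definition,
\begin{equation}
\label{Classes}
E_{s,t}(g_j,\cdot)=[P_j],\qquad E_{s,t}(\cdot,h_i)=[I_i].
\end{equation}

\begin{lemma}
\label{RepLem}
The objects $P_j$ and $I_i$ lie in $\cP(s,t)$. For $N\in\cP(s,t)$, there are natural isomorphisms
$$\Hom(P_j,N)\cong\Hom(T_j,N),\qquad \Hom(N,I_i)\cong D\Hom(U_i,N).$$
\end{lemma}

\begin{proof}
We use the presentations given by \eqref{Triangles}. For $N\in\cH_U$,
$$\Hom(P_j,N)=\ker\bigl(\Hom(U^0,N)\to\Hom(U^1,N)\bigr)=\Hom(T_j,N).$$
The right side vanishes on $\cP(t-1,s)$, so $P_j\in\cP(s,t)$. For $N\in\cH_T$, the space $\Hom(N,I_i)$ is dual to $\Hom(T,N)\otimes_{\End(T)}X^i$, which equals
$$\operatorname{coker}\bigl(\Hom(T^1,N)\to\Hom(T^0,N)\bigr)=\Hom(U_i,N).$$
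The right side vanishes on $\cP(t,s+1)$, so $I_i\in\cP(s,t)$.
\end{proof}

The next proposition takes the place of the comparison of nested subsurfaces in \cite{Aul}.

\begin{proposition}
\label{MonoProp}
Let $s\leq s'<t'\leq t\leq s+1$ be gaps. Then $\ell(s',t')\leq\ell(s,t)$. If equality holds, then $E_{s',t'}=E_{s,t}$.
\end{proposition}

\begin{proof}
Choose $\zeta\in\Lambda^\vee\otimes\bR$ such that two classes in $\Lambda$ with non-zero central charges of the same argument, and with the same value of $\zeta/|Z|$, are proportional. This excludes only countably many hyperplanes. Refine Harder-Narasimhan filtrations by filtering each factor in $\cP(\phi)$ according to the slope $\zeta/|Z|$. The refined filtration is compatible with direct sums, and its definition does not involve $s$ or $t$.

The factor of $P$ with phase $\phi$ and slope $\mu$ is $P_=$ for the lexicographic weight
$$\bigl(\theta_\phi,\ \zeta-\mu\operatorname{Re}(e^{-i\pi\phi}Z)\bigr)$$
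on $\cH_U$. By the choice of $\zeta$, all semistable objects for this weight have proportional classes. So the refined filtration of $P$ is a monotone path from $0$ to $X$ in $\Delta$, with one edge for each factor. By Lemma \ref{EdgeLem}, the multiplicity of an edge is the largest integer that divides, in $\Lambda$, the classes of the corresponding factors of all of $P_1,\ldots,P_n$. By Theorem \ref{LengthThm}, $\ell(s,t)$ is the sum of these positive integers.

Suppose first that $s'=s$. The maximal quotient of $P_j$ with phases less than $t'$ represents $\Hom(T_j,-)$ on $\cP(s,t')$. By Lemma \ref{RepLem}, it is the object $P_j$ for the pair of gaps $(s,t')$. Hence $\ell(s,t')$ is the part of the above sum that comes from phases less than $t'$. So $\ell(s,t')\leq\ell(s,t)$. In the case of equality, the objects $P_j$ are the same for both pairs, and $E_{s,t'}=E_{s,t}$ by \eqref{Classes}.

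Suppose next that $t'=t$. Subobjects of $I$ are dual to quotients of the left module $X$. So the refined filtration of $I$ is a monotone path in $\Delta'$, and by Theorem \ref{LengthThm} it also computes $\ell(s,t)$. By Lemma \ref{RepLem}, replacing $s$ with $s'$ replaces each $I_i$ with its maximal subobject with phases greater than $s'$. We conclude as before. The general case follows by combining the two.
\end{proof}

\begin{lemma}
\label{SignLem}
Let $s<t\leq s+1$ be gaps, and put $E=E_{s,t}$.
\begin{itemize}
\item[(a)] $\ell(s,t)\geq1$ if and only if $(s,t)$ meets $\Theta$. If $(s,t)$ contains two points of $\Theta$, then $\ell(s,t)\geq2$.
\item[(b)] If $\ell(s,t)\geq1$, then $E(\theta_s,\theta_s)>0$, $E(\theta_t,\theta_t)>0$, and $E(\theta_s,\theta_t)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
A non-zero $N\in\cP(s,t)$ lies in both $\cH_T$ and $\cH_U$. By Lemma \ref{RepLem}, $\Hom(P,N)\neq0$ and $\Hom(N,I)\neq0$. Since $P\in\cP(s,t)$, this proves the first statement of (a). If $\ell(s,t)=1$, then the refined filtrations of $P$ and $I$ each have one factor, so $P$ and $I$ are semistable. Formula \eqref{Jump} with $Y_0=0$ gives $E(x,y)=x(a)y(a)$. Thus $P$ and $I$ have proportional classes, and hence the same phase. Every semistable $N\in\cP(s,t)$ must then have this phase as well. This proves (a).

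The weight $\theta_s$ is positive on the simple objects of $\cH_T$, and $-\theta_t=\theta_{t-1}$ is positive on those of $\cH_U$. So $\theta_s=\sum x_jg_j$ and $\theta_t=-\sum y_ih_i$ with all $x_j,y_i>0$. By \eqref{Classes},
$$E(\theta_s,\cdot)=\sum x_j[P_j],\qquad E(\cdot,\theta_t)=-\sum y_i[I_i].$$
Part (b) follows, because $\theta_s>0>\theta_t$ on the non-zero objects of $\cP(s,t)$.
\end{proof}

We now localize the length at a point. Fix a gap $s_0$, and consider only points and open intervals contained in $(s_0,s_0+1)$.

\begin{definition}
For an open interval $J$, let $\ell(J)$ be the maximum of $\ell(s,t)$ over all gaps $s<t$ in $J$, or zero if there are none. The \emph{local length} $\nu(x)$ is the minimum of $\ell(J)$ over all open intervals $J$ containing $x$.
\end{definition}

By Proposition \ref{MonoProp}, we have $\nu(x)\leq\ell(s_0,s_0+1)$. By Lemma \ref{SignLem}(a), $\nu$ vanishes outside $\clT$.

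\begin{lemma}
\label{LocalLem}
Suppose that $\nu(x)>0$, and let $J\ni x$ satisfy $\ell(J)=\nu(x)$. Then the form $E=E_{s,t}$ is the same for all gaps $s<t$ in $J$ with $\ell(s,t)=\nu(x)$. The function
$$q(y)=E(\theta_y,\theta_y)$$
is not identically zero, and it vanishes at every $y\in J$ with $\nu(y)=\nu(x)$. Consequently, $\nu(y)<\nu(x)$ for all $y\neq x$ sufficiently close to $x$.
\end{lemma}

\begin{proof}
Given two such pairs of gaps, consider the smallest and the largest of the four points. By Proposition \ref{MonoProp} and the definition of $\ell(J)$, this pair also has length $\nu(x)$, and it has the same form as each of the given pairs. So $E$ is well defined. Lemma \ref{SignLem}(b) shows that $q$ takes a positive value.

Every $y\in J$ satisfies $\nu(y)\leq\nu(x)$. If equality holds, there are gaps $s_k<t_k$, both tending to $y$, with $\ell(s_k,t_k)=\nu(x)$. By Lemma \ref{SignLem}(b),
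$$E(\theta_{s_k},\theta_{s_k})>0>E(\theta_{s_k},\theta_{t_k}).$$
Passing to the limit gives $q(y)=0$.

Finally, $\theta_y=\cos(\pi y)\operatorname{Im}Z-\sin(\pi y)\operatorname{Re}Z$. So $q$ is a non-zero quadratic form in $\cos\pi y$ and $\sin\pi y$, and it has at most two zeros in $J$.
\end{proof}

\begin{theorem}
\label{BoundThm}
Let $s_0$ be a gap, and let $\cH=\cP(s_0,s_0+1)$. Then
$$(\partial\clT)^{*\ell(\cH)}=\emptyset.$$
In particular, $\partial\clT$ is countable and has Cantor-Bendixson rank at most $\ell(\cH)$.
\end{theorem}

\begin{proof}
By periodicity, it suffices to consider the compact set $S=\partial\clT\cap(s_0,s_0+1)$. We prove by induction that $\nu\geq j+1$ on $S^{*j}$ for all $j\geq1$.

Let $x\in S^*$. Every open interval $J$ containing $x$ contains four points $x_1<x_2<x_3<x_4$ of $S$. There are gaps arbitrarily close to $x_1$ and $x_4$, and points of $\Theta$ arbitrarily close to $x_2$ and $x_3$. So $\ell(J)\geq2$ by Lemma \ref{SignLem}(a), and hence $\nu(x)\geq2$.

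If $x\in S^{*(j+1)}$, then by induction $x$ is a limit of points $y\neq x$ with $\nu(y)\geq j+1$. By the definition of $\nu$, this forces $\nu(x)>0$. Lemma \ref{LocalLem} then gives $\nu(x)\geq j+2$.

Since $\nu\leq\ell(\cH)$ everywhere, $S^{*\ell(\cH)}$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm} and Corollary \ref{Dichotomy}]
If there is no gap, then $\clT=\bR$ and its boundary is empty. Otherwise, apply Theorem \ref{BoundThm}. The set $\clT$ is the union of its boundary and the closures of the countably many components of its interior. If $\Theta$ is not dense in any arc, the interior is empty and $\clT=\partial\clT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AlgThm}]
Let $x\in\partial\clT$, and choose a gap $s_0$ with $s_0<x<s_0+1$.

Suppose that $\nu(x)=0$. By the proof of Theorem \ref{BoundThm}, $x$ is isolated in $\partial\clT$. So it is an endpoint of an interval of gaps, say of $(s,x)$ with $s$ a gap; the other case is symmetric. Every object of $\cP(s,s+1)$ is an iterated extension of finitely many simple objects. Hence the infimum of $\Theta\cap(s,s+1)$ is attained by a Harder-Narasimhan factor of a simple object. This infimum is $x$, so $x\in\Theta$ and its slope lies in $K\cup\{\infty\}$.

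Suppose that $\nu(x)>0$. The form $E$ of Lemma \ref{LocalLem} is integral. So $q$ is a non-zero quadratic form in $\cos\pi y$ and $\sin\pi y$ with coefficients in $K$, and $q(x)=0$. This proves the first assertion. If $\{x\}$ is a component of $\clT$, then there are gaps $s<x<t$ in $J$ arbitrarily close to $x$. They satisfy $\ell(s,t)=\nu(x)$ by Proposition \ref{MonoProp}, so $q(s)>0$ and $q(t)>0$ by Lemma \ref{SignLem}(b). Hence the zero of $q$ at $x$ is double, and it is therefore defined over $K$.
\end{proof}

\section{The Examples Revisited}

For a stability function on a finite length heart, the phases in $(0,1]$ lie between the least and the greatest phase of a simple object. So the heart equals $\cP(s_0,s_0+1)$ for a small gap $s_0>0$. Theorem \ref{BoundThm} and Proposition \ref{ExProp} now give bounds that do not depend on the central charge.

\begin{corollary}
Let $A$ be the Jacobian algebra of a Jacobi-finite quiver with potential. For every stability function on $\md A$, the Cantor-Bendixson rank of $\partial\clT$ is at most $\dim A$. It is at most $k$ if $\md A$ admits a stability function as in Proposition \ref{ExProp}(b). It is at most $n$ if $Q$ is acyclic.
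\end{corollary}

Thus a single finite BPS chamber bounds the depth of accumulation for all other central charges on the same heart, including the wild ones.

Consider the quiver with two vertices and $k\geq2$ parallel arrows, with the phases ordered so that the indecomposable projective modules are stable. For $k=2$, the set $\Theta$ consists modulo $\bZ$ of two sequences and their common limit. For $k\geq3$, the two sequences converge to the ends of an arc in which $\Theta$ is dense \cite[\S3]{DHKK}. In both cases the rank of $\partial\clT$ is $2=\ell(\cH)$, so the bound of Theorem \ref{BoundThm} is attained. We do not claim that it is attained for every heart. The ends of the arc correspond to the dimension ratios $(k\pm\sqrt{k^2-4})/2$. For a central charge with values in $\bQ+i\bQ$, this shows that degree two occurs in Theorem \ref{AlgThm}.

Our proof depends on the finite dimensionality of the bimodule $\Hom(T(t-1),T(s))$. This can fail without Jacobi-finiteness, for instance for quivers attached to non-compact toric Calabi-Yau threefolds.

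\

\noindent\textbf{Open Problem.} Let $W$ be a non-degenerate potential whose Jacobian algebra is infinite dimensional. Must $\partial\clT$ be countable for every stability condition on $\cD(Q,W)$?

\begin{thebibliography}{GHKK18}

\bibitem[AMY19]{AMY} T.~Adachi, Y.~Mizuno, and D.~Yang, \emph{Discreteness of silting objects and t-structures in triangulated categories}, Proc. Lond. Math. Soc. \textbf{118} (2019), 1--42.

\bibitem[AI12]{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. \textbf{85} (2012), 633--668.

\bibitem[ACC$^+$14]{ACCERV} M.~Alim, S.~Cecotti, C.~C\'ordova, S.~Espahbodi, A.~Rastogi, and C.~Vafa, \emph{$\mathcal{N}=2$ quantum field theories and their BPS quivers}, Adv. Theor. Math. Phys. \textbf{18} (2014), 27--127.

\bibitem[Ami09]{Ami} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier \textbf{59} (2009), 2525--2590.

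\bibitem[Asa21]{Asa} S.~Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. \textbf{381} (2021), 107615.

\bibitem[Aul15]{Aul} D.~Aulicino, \emph{The Cantor-Bendixson rank of certain Bridgeland-Smith stability conditions}, arXiv:1512.02336.

\bibitem[AMPS26]{AMPS} D.~Aulicino, H.~Masur, H.~Pan, and W.~Su, \emph{Counting saddle connections on hyperelliptic translation surfaces with a slit}, arXiv:2601.15993.

\bibitem[BKT14]{BKT} P.~Baumann, J.~Kamnitzer, and P.~Tingley, \emph{Affine Mirkovi\'c-Vilonen polytopes}, Publ. Math. IH\'ES \textbf{120} (2014), 113--205.

\bibitem[Bri07]{Bri07} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. \textbf{166} (2007), 317--345.

\bibitem[Bri17]{Bri17} T.~Bridgeland, \emph{Scattering diagrams, Hall algebras and stability conditions}, Algebr. Geom. \textbf{4} (2017), 523--561.

\bibitem[BS15]{BS} T.~Bridgeland and I.~Smith, \emph{Quadratic differentials as stability conditions}, Publ. Math. IH\'ES \textbf{121} (2015), 155--278.

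\bibitem[BDP14]{BDP} T.~Br\"ustle, G.~Dupont, and M.~P\'erotin, \emph{On maximal green sequences}, Int. Math. Res. Not. (2014), 4547--4586.

\bibitem[DHKK13]{DHKK} G.~Dimitrov, F.~Haiden, L.~Katzarkov, and M.~Kontsevich, \emph{Dynamical systems and categories}, arXiv:1307.8418.

\bibitem[Eng14]{Eng} M.~Engenhorst, \emph{Phases of stable representations of quivers}, arXiv:1411.7643.

\bibitem[Fei19]{Fei} J.~Fei, \emph{Combinatorics of $F$-polynomials}, arXiv:1909.10151.

\bibitem[Fus23]{Fus} R.~Fushimi, \emph{The correspondence between silting objects and t-structures for non-positive dg algebras}, arXiv:2312.17597.

\bibitem[Gab73]{Gab} P.~Gabriel, \emph{Indecomposable representations II}, Symposia Mathematica XI, Academic Press, 1973, 81--104.

\bibitem[GLM$^+$13]{GLMMN} D.~Galakhov, P.~Longhi, T.~Mainiero, G.~W. Moore, and A.~Neitzke, \emph{Wild wall crossing and BPS giants}, J. High Energy Phys. (2013), no.~11, 046.

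\bibitem[GHKK18]{GHKK} M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem[KY11]{KY} B.~Keller and D.~Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. \textbf{226} (2011), 2118--2168.

\bibitem[Mil71]{Mil} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton University Press, 1971.

\bibitem[NZ12]{NZ} T.~Nakanishi and A.~Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. \textbf{565} (2012), 217--226.

\bibitem[PRV00]{PRV} B.~Poonen and F.~Rodriguez-Villegas, \emph{Lattice polygons and the number 12}, Amer. Math. Monthly \textbf{107} (2000), 238--250.

\bibitem[Tah19]{Tah} G.~Tahar, \emph{A topological bound on the Cantor-Bendixson rank of meromorphic differentials}, arXiv:1910.06049.

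\end{thebibliography}

\end{document}
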